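# Lellouch-Lüscher relation for trapped few-atom systems at arbitrary interaction and loss strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a Lellouch-Lüscher (LL) relation between the level widths of harmonically trapped atoms and their free-space loss rates that assumes neither weak interactions nor weak losses. At energies large compared with the trap spacing, the summed width of one oscillator shell is fixed by the logarithms of the collisional survival probabilities. This holds for $N$-body loss at any $N$, in any partial wave, and for any scattering length. For three bosons with zero-range interactions we also obtain a relation that is exact down to the lowest level, in closed form at unitarity. A version for anisotropic traps comes with an explicit error bound. The linear relation known so far is the weak-loss limit, and for unitary $^7$Li it would overestimate the loss rate by about 50%.

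---

Optical lattices and tweezers can hold a known, small number of atoms in one potential well. The decay of such a sample can be followed event by event, without the density calibration that a bulk gas requires [1,2]. These experiments measure the lifetimes of discrete levels, whereas collision theory describes the continuum. Lattice field theory faces the same mismatch and resolves it with Lüscher's quantization condition [3] and the Lellouch-Lüscher (LL) relation [4], which have since been extended to three particles in a periodic box [5].

In harmonic traps the connection is well developed for two particles or two clusters, including coupled channels and reactive collisions [6–8]. For three trapped bosons, the spectrum has been obtained at unitarity [9] and studied at finite scattering length $a$ [10]. To first order in the losses, widths are given by a three-body contact [11]. Closest to our work, Li, Julienne, Hecker Denschlag, and D'Incao [12] related the recombination rate constant $L_3$ to the energy and width of one level. They used the noninteracting wave function of the lowest hyperspherical channel, and their result is linear in the width. They confirmed it numerically for $|a|$ small compared with the size of the state, and left the strongly interacting regime open.

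Here we remove the restrictions on interaction strength, loss strength, and channel mixing. For three identical bosons of mass $m$ and total angular momentum $J=0$, in an isotropic trap of frequency $\omega$, our central result is

$$
L_3(E)=L_{\rm u}(E)\left[1-e^{-\pi\Gamma_{\rm sh}(E)/\hbar\omega}\right],\qquad L_{\rm u}(E)=\frac{72\sqrt3\,\pi^2\hbar^5}{m^3E^2}, \tag{1}
$$

where $\Gamma_{\rm sh}(E)$ is the sum of the widths in one shell, that is, an energy range $2\hbar\omega$ around $E$. Equation (1) holds for $E\gg\hbar\omega$ when one combination of three-atom channels is reactive, as in the Efimov regime [13]. It is a special case of Eq. (8), which allows any number of reactive channels, any partial wave, trapped dimers, and any atom number. The relation of Ref. [12],

$$
L_3(E_q)=L_{\rm u}(E_q)\,\frac{E_q^2}{E_q^2-(\hbar\omega)^2}\,\frac{\pi\Gamma_q}{\hbar\omega}, \tag{2}
$$

agrees with Eq. (1) when a single level $q$ carries the width of the shell and $\pi\Gamma_q\ll\hbar\omega$. For low-lying levels we give two further results: an exact relation for zero-range interactions at any $a$, and the first interaction correction to Eq. (2).

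We describe the relative motion of $N$ atoms by mass-scaled Jacobi coordinates in $d=3N-3$ dimensions, with hyperradius $R$ and mass $\mu$ ($\mu=m/\sqrt3$ for $N=3$). The decay products are fast and do not feel the trap. We eliminate them in the standard way [14], which gives

$$
H_\omega=-\frac{\hbar^2}{2\mu}\nabla^2+\frac{\mu\omega^2R^2}{2}+\sum_{i<j}v(r_{ij})-\frac i2AA^\dagger . \tag{3}
$$

Here $AA^\dagger=\sum_f|A_f\rangle\langle A_f|$ runs over the decay channels $f$, of which there are finitely many in each partial wave. The functions $A_f$ vanish for $R>R_0$ and may be arbitrarily large. The real pair potential $v$ is bounded and falls off faster than $r^{-2}$, and its strength is also arbitrary. Any clusters that it binds are taken to be exponentially localized and to remain trapped. We work at fixed $J$, projection, and parity, and write the eigenvalues of $H_\omega$ as $z_n=E_n-i\Gamma_n/2$.

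In free space, the unitary $S$ matrix has blocks $S_{cc}$, $S_{cf}$, $S_{fc}$, and $S_{ff}$, where $c$ denotes the channels that the trap will confine. The block $S_{cc}$ is infinite dimensional and includes the collisions in which some atoms are spectators. The eigenvalues $p_j(E)$ of $S_{fc}S_{fc}^\dagger=1-S_{ff}S_{ff}^\dagger$ are the loss probabilities of the reactive channels. For three atoms the usual rate formula [12] reads

$$
L_3^J(E)=(2J+1)L_{\rm u}(E)\sum_jp_j(E). \tag{4}
$$

If a shallow dimer remains trapped, $\sum_jp_j$ also includes the probability of atom-dimer relaxation.

In the trap we define the shell width as

$$
\Gamma_{\rm sh}(E)=\sum_n w\!\left(\frac{E_n-E}{\hbar\omega}\right)\Gamma_n . \tag{5}
$$

The window $w\ge0$ is any continuous function of compact support with $\sum_{k\in\mathbb Z}w(x+2k)=1$, for example a box of width 2 with rounded edges.

The derivation rests on the fact that an isotropic harmonic trap refocuses every outgoing wave after the same time $T=\pi/\omega$. The noninteracting propagator over this time is

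$$Z=e^{-i\pi(\varepsilon_c/\hbar\omega+d_c/2)}\,\Pi_c ,$$

where $\varepsilon_c$ is the threshold of channel $c$, $d_c$ is the dimension of the relative motion of its fragments, and $\Pi_c$ inverts that motion. For three free atoms with even parity, $Z=-1$. The trapped dynamics is thus a sequence of complete free-space collisions separated by applications of $Z$.

To make this quantitative, consider the $S$ matrix of the trapped system in the decay channels, $\Theta_\omega(z)=1-iA^\dagger(z-H_\omega)^{-1}A$. Its determinant has poles at $z_n$ and zeros at $z_n^*$. We prove in the Supplemental Material that, for ${\rm Im}\,z>0$ and $z-E$ of order $\hbar\omega$, it approaches

$$
\Phi(u)=S_{ff}+u\,S_{fc}\,(1-uZS_{cc})^{-1}ZS_{cf},\qquad u=e^{i\pi z/\hbar\omega}, \tag{6}
$$

with $S$ evaluated at $E$. The zeros of $\det\Phi$ give the quantization condition

$$
ZS_{cc}(E)\,\phi_n=e^{-i\pi z_n/\hbar\omega}\,\phi_n . \tag{7}
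$$

Hence $1-e^{-\pi\Gamma_n/\hbar\omega}$ is the free-space loss probability for the incoming state $\phi_n$. Summing the widths over a shell gives the general LL relation,

$$
\exp\left[-\frac{\pi\Gamma_{\rm sh}(E)}{\hbar\omega}\right]=\prod_j\left[1-p_j(E)\right]. \tag{8}
$$

The elastic phases and the channel mixing drop out of Eq. (8), so no interacting wave function is needed to use it.

The precise statement is the following. Fix a bounded energy interval and let $\omega\to0$. For every $\epsilon>0$, the set of energies at which the two sides of Eq. (8) differ by more than $\epsilon$ has a length that tends to zero. This is convergence in measure. In the same sense, the roots of Eq. (7) with ${\rm Im}\,z_n<0$ match, to within $o(\hbar\omega)$, the levels for which $\Gamma_n/\hbar\omega$ stays finite and nonzero. Narrower levels are not located by this argument, but they are counted in Eq. (8).

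The scattering length may be infinite. For three atoms, $v$ may also be tuned toward resonance as $\omega\to0$, so the ratio of $a$ to the oscillator length $a_{\rm ho}=(\hbar/m\omega)^{1/2}$, or to the size of the state, is unrestricted.

Several ingredients have precedents. Equation (6) has the form of closed-channel elimination in quantum-defect theory [15]. Scattering data are known to govern the refocusing of perturbed oscillators in other settings [16]. The logarithm implied by Eq. (8) is that of the Moldauer-Simonius relation, which concerns widths averaged over many nuclear resonances [17]. What we add is a derivation for the $N$-body continuum, where pairs keep colliding at all hyperradii, and the result that a single shell suffices.

With one nonzero $p_j$, Eqs. (4) and (8) give Eq. (1). With several, they give

$$1-e^{-\pi\Gamma_{\rm sh}/\hbar\omega}\le\sum_jp_j\le\frac{\pi\Gamma_{\rm sh}}{\hbar\omega},$$

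so the linear relation, applied to the whole shell, is an upper bound on the rate. If $\Theta_\omega$ itself is known, as in a coupled-channel calculation, its average over one shell gives $S_{ff}(E)$ and therefore every $p_j$.

We next turn to the lowest levels, for which $E\gg\hbar\omega$ fails. For three bosons with zero-range interactions, losses occur only in the Efimov channel. There the wave function behaves at small $R$ as $R^{-2}(R^{is_0}+rR^{-is_0})$, with $s_0\simeq1.00624$. Let $r_\omega(z)$ be the value of $r$ for the trapped solution of energy $z$ that decays at large $R$. Let $r_0(E)$ be its value for the free-space solution with outgoing waves at large $R$. Both functions depend on the interactions only through $a$.

Short-range physics imposes a fixed value $r=r_*$, with $|r_*|=e^{2\eta}$, where $\eta$ is the inelasticity parameter. Every decaying level therefore obeys $r_\omega(z_n)=r_*$. For $1/a\le0$, the free-space loss probability is known to be $(1-e^{-4\eta})(1-|r_0|^2)/|1-r_0/r_*|^2$ [13,18]. Eliminating $r_*$ gives

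$$
L_3(E)=L_{\rm u}(E)\,\frac{\left(|r_\omega(z_n)|^2-1\right)\left(1-|r_0(E)|^2\right)}{|r_\omega(z_n)-r_0(E)|^2}. \tag{9}
$$

Equation (9) is exact in the zero-range model for every decaying level and every $|a|/a_{\rm ho}$ and $\eta$. One complex level determines $L_3$ at all energies. In the notation of Ref. [13], $r_0=k^{-2is_0}s_{11}$, with $\hbar k=(2\mu E)^{1/2}$. For $a>0$, replacing $1-|r_0|^2$ by $1-|s_{11}|^2-|s_{12}|^2$ gives the rate of recombination into deep dimers. The Supplemental Material reduces $r_\omega$ to a one-dimensional integral equation with an explicit kernel.

At unitarity no integral equation is needed. With $b=e^{-\pi s_0}\simeq0.04$,

$$
\frac{L_3(E)}{L_{\rm u}(E)}=\frac{(1-b^2)(|X|^2-1)}{|X-b|^2},\qquad
X=\left(\frac{E}{2\hbar\omega}\right)^{is_0}\frac{\Gamma\!\left(\frac{1-is_0}{2}-\frac{z_n}{2\hbar\omega}\right)}{\Gamma\!\left(\frac{1+is_0}{2}-\frac{z_n}{2\hbar\omega}\right)}. \tag{10}
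$$

This provides an independent test of Eq. (1). For $E=E_n\gg\hbar\omega$, the reflection and Stirling formulas give $X\to(u+b)/(1+bu)$, with $u=e^{i\pi z_n/\hbar\omega}$. Equation (10) then reduces to $1-|u|^{-2}=1-e^{-\pi\Gamma_n/\hbar\omega}$, as required.

The difference from the linear relation is substantial. Up to a small log-periodic modulation controlled by $b$, the unitary width of the high levels is

$$\Gamma_{\rm u}=\frac{4\eta}{\pi}\hbar\omega ,$$

whereas Ref. [12] gives $(1-e^{-4\eta})\hbar\omega/\pi$. For $^7$Li, with $\eta=0.21$ [13], Eq. (2) would overestimate $L_3$ by a factor of about 1.5 and return $\eta\approx0.46$. For $\eta\gtrsim1/4$ it would return a rate above the unitarity limit.

For weak interactions and weak losses, the lowest levels can be treated without assuming Efimov universality. Let $\delta E_q$ be the width-weighted mean shift of the shell at $(2q+3)\hbar\omega$. To first order in $a/a_{\rm ho}$ we find

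$$
\Gamma_{\rm sh}=\frac{(q+1)(q+2)\,m^3\omega^3L_3(0)}{18\sqrt3\,\pi^3\hbar^2}\left[1+\kappa_q\frac{\delta E_q}{\hbar\omega}\right],\qquad
\kappa_q=\frac{\sum_{l=0}^qc_l^2\,c_{q-l}\,h_l}{\sum_{l=0}^qc_l^2\,c_{q-l}}, \tag{11}
$$

where $c_l=(3/2)_l/l!$, $h_l=\psi^{(0)}(l+\frac32)-\psi^{(0)}(l+1)$, and $\psi^{(0)}$ is the digamma function. The leading term is Eq. (2). For the ground state, $\kappa_0=2-2\ln2\simeq0.61$. Inserting the shifted energy into Eq. (2), as proposed in Ref. [12], corresponds to $\kappa_0=3/4$.

Tweezers are usually anisotropic, and the motion then does not refocus. Their spectrum still determines the loss probability, at a coarser energy resolution. We derive this relation, with an explicit error bound at finite $\omega$, in the End Matter.

For $N$ atoms, Eq. (8) is unchanged and only the conversion to a rate differs. Each incoming channel carries a flux $dE/2\pi\hbar$, and each event removes $N$ atoms. Dividing by the density of relative states, $N^{-3/2}(m/2\pi\hbar^2)^{d/2}E^{d/2-1}/\Gamma(d/2)$, we obtain for one reactive channel and no trapped clusters

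$$
L_N^J(E)=(2J+1)\,\frac{N^{5/2}\,\Gamma(d/2)}{2\pi\hbar\,E^{d/2-1}}\left(\frac{2\pi\hbar^2}{m}\right)^{d/2}\left[1-e^{-\pi\Gamma_{\rm sh}(E)/\hbar\omega}\right]. \tag{12}
$$

Its weak-loss limit agrees with the $N$-body relation of Ref. [12] at $E\gg\hbar\omega$. Like that relation, it describes decay involving all $N$ atoms. Decay within smaller subsets is not included in Eq. (3).

To conclude, the free-space loss probabilities follow from the summed width of one trap shell, whatever the strength of the interactions and losses. For zero-range bosons, one level determines $L_3$ exactly. Our results are analytical, and we have not tested them against realistic molecular potentials or established a rate of convergence for Eq. (8). A direct experimental test would be the unitary width $4\eta\hbar\omega/\pi$ in a species with sizable $\eta$.

---

# End Matter

## LL relation in anisotropic traps

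Replace the trap in Eq. (3) by any harmonic potential $V_{\rm ho}$ with largest frequency $\omega$, keeping finitely many decay channels in total. As in the smeared spectral functions of lattice field theory [19], we introduce an energy resolution $y>0$. From the trap levels we form

$$
\mathcal P_{\rm trap}=1-\prod_n\frac{(E-E_n)^2+(y-\Gamma_n/2)^2}{(E-E_n)^2+(y+\Gamma_n/2)^2}. \tag{13}
$$

By Eq. (S3) below, this equals $1-|\det\Theta_\omega(E+iy)|^2$. Its free-space counterpart is $\mathcal P_{\rm free}=1-|\det S_{ff}(E+iy)|^2$, which tends to $1-\prod_j(1-p_j)$ as $y\to0$. For one reactive $J=0$ channel, this limit is $L_3/L_{\rm u}$.

Let $-U_0\le0$ be a lower bound on the adiabatic hyperspherical Hamiltonian $H_{\rm ad}(R)$ for $R\ge R_0$. Then, for all $E\ge0$, $y>0$, and $\omega$,

$$
\left|\ln\frac{\mathcal P_{\rm trap}}{\mathcal P_{\rm free}}\right|\le\frac{\mu\omega^2\ell^2}{2y},\qquad
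\ell=R_0+\frac\hbar y\sqrt{\frac{2(E+U_0)+y}{\mu}} . \tag{14}
$$

For small $y$, the bound is approximately $(\hbar\omega)^2(E+U_0)/y^3$. It is independent of the loss strength, the anisotropy, and the number of channels. The interactions enter only through $U_0$, which stays finite at unitarity, and $R_0$ may be enlarged to reduce $U_0$.

To prove Eq. (14), set $\hbar=\mu=1$ and $z=E+iy$. Let $G=(z-H_0-tV_{\rm ho})^{-1}$ for $0\le t\le1$, where $H_0$ is Eq. (3) without the trap.

We first bound the size of $\psi=GAg$ for any vector $g$. For $R>R_0$, the exponentially decaying function $F=R^{(d-1)/2}\psi$ obeys $-F''/2+(H_{\rm ad}+tV_{\rm ho}-z)F=0$. Take the scalar product with $(R-R_0)^2F$ over $R>R_0$ and write $\tilde F=(R-R_0)F$. The imaginary and real parts give

$$
y\|\tilde F\|^2={\rm Im}\langle F|\tilde F'\rangle,\qquad \|\tilde F'\|^2\le\|F\|^2+2(E+U_0)\|\tilde F\|^2 . \tag{15}
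$$

By the Cauchy-Schwarz inequality, $Q=\|\tilde F\|^2/\|F\|^2$ satisfies $y^2Q^2\le1+2(E+U_0)Q$. Thus $Q\le[2(E+U_0)+y]/y^2$, and $\|R\psi\|\le\ell\|\psi\|$. The same holds with $G^\dagger$ in place of $G$.

Now let $\sigma_j$ be a singular value of $\Theta=1-iA^\dagger GA$, with unit right and left singular vectors $g$ and $h$. Equation (S2) gives $\|GAg\|^2=\|G^\dagger Ah\|^2=(1-\sigma_j^2)/2y$. Since $\partial_t\Theta=-iA^\dagger GV_{\rm ho}GA$ and $0\le V_{\rm ho}\le\omega^2R^2/2$,

$$
|\partial_t\sigma_j^2|\le\omega^2\,\|RG^\dagger Ah\|\,\|RGAg\|\le\frac{\omega^2\ell^2}{2y}(1-\sigma_j^2). \tag{16}
$$

For $\mathcal P=1-\prod_j\sigma_j^2$ we have $\sum_j(1-\sigma_j^2)\prod_{i\ne j}\sigma_i^2\le\mathcal P$. Hence $|\partial_t\ln\mathcal P|\le\omega^2\ell^2/2y$, and integration over $t$ gives Eq. (14).

---

# Supplemental Material

We set $\hbar=\mu=1$ throughout.

## Scattering in the decay channels

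Send a signal $g(t)$ in through the decay channels. The state and the outgoing signal obey $i\dot\psi=H_\omega\psi+Ag$ and $g_{\rm out}=g-iA^\dagger\psi$. These equations conserve flux:

$$
\frac{d}{dt}\|\psi\|^2=\|g\|^2-\|g_{\rm out}\|^2 . \tag{S1}
$$

In particular, an error of norm $\delta$ in $\psi$ never grows, and it changes $g_{\rm out}$ by at most $\delta$ in $L^2(dt)$.

For an initially empty system, the transforms $\hat g(z)=\int e^{izt}g(t)\,dt$ satisfy $\hat g_{\rm out}=\Theta_\omega\hat g$. With $G=(z-H_\omega)^{-1}$ and $y={\rm Im}\,z$, the resolvent identity gives

$$
1-\Theta_\omega^\dagger\Theta_\omega=2yA^\dagger G^\dagger GA,\qquad 1-\Theta_\omega\Theta_\omega^\dagger=2yA^\dagger GG^\dagger A . \tag{S2}
$$

In a trap the spectrum is discrete, so $\det\Theta_\omega=\det[(z-H_\omega^\dagger)(z-H_\omega)^{-1}]$ is meromorphic. By Eq. (S2), its modulus is at most 1 in the upper half-plane and equals 1 on the real axis. It tends to 1 as $z\to i\infty$. The factorization theorem for bounded analytic functions [20] then shows that it is a pure Blaschke product:

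$$
|\det\Theta_\omega(z)|=\prod_n\left|\frac{z-z_n^*}{z-z_n}\right| . \tag{S3}
$$

Comparing the $1/y$ terms of the logarithms at $z=iy\to i\infty$, and using Fatou's lemma, gives

$$
\sum_n\Gamma_n\le{\rm Tr}\,A^\dagger A . \tag{S4}
$$

An asymptotic state $\phi$ consists of one wave function on $\mathbb R^{d_c}$ for each channel $c$. Let $K_\omega=\bigoplus_c[\varepsilon_c+(p_c^2+\omega^2x_c^2)/2]$, so that $e^{-iK_\omega T}=Z$. Let $\mathcal J$ be the bounded map that multiplies each component by its cluster wave functions and adds the results. Without clusters, $\mathcal J=1$.

We use one standard result of free-space scattering theory. For each input $(\phi,g)$ there is a solution with output signal $g'$ that approaches $\mathcal Je^{-iK_0t}\phi$ as $t\to-\infty$ and $\mathcal Je^{-iK_0t}\phi'$ as $t\to+\infty$. The map $S:(\phi,g)\mapsto(\phi',g')$ is unitary and conserves energy. This is asymptotic completeness for short-range forces, which is preserved by the finite-rank coupling $A$ [21].

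In particular, $S_{ff}(E)=\Theta_0(E+i0)$. Since $\det\Theta_0$ is bounded, analytic, and not identically zero, $\det S_{ff}(E)\neq0$ for almost every $E$.

## Evolution over half a trap period

Start the trapped system at $t=-T/2$ in the state $\mathcal Je^{iK_\omega T/2}\phi$, and drive it with a signal $g$ of compact support. We show that, as $\omega\to0$,

$$
\left\|\psi(T/2)-\mathcal Je^{-iK_\omega T/2}\phi'\right\|\to0,\qquad\int_{-T/2}^{T/2}\|g_{\rm out}-g'\|^2dt\to0 . \tag{S5}
$$

First take $\phi$ to be a Gaussian packet of unit width in one channel. Under $K_\omega$ its width becomes $\Delta(t)=(\cos^2\omega t+\omega^{-2}\sin^2\omega t)^{1/2}$. For $\omega\le1$ and $|t|\le T/2$, we have $\Delta\ge\max(1,2|t|/\pi)$.

The probability density of the vector joining two atoms in different fragments is therefore at most $C\Delta^{-3}$. Here and below, $C$ denotes constants independent of $\omega$ and $t$. Each potential between fragments, acting on the state, gives a norm of at most $C\|v\|_2\Delta^{-3/2}$. The loss term obeys the same estimate because it is confined to $R\le R_0$. The action of the trap on the internal coordinates of a cluster contributes $C\omega^2$. Thus

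$$
\left\|(H_\omega\mathcal J-\mathcal JK_\omega)e^{-iK_\omega t}\phi\right\|\le C\left[(1+|t|)^{-3/2}+\omega^2\right]. \tag{S6}
$$

This is Cook's estimate [21], made uniform in $\omega$.

Choose $\tau$ beyond the support of $g$. Integrate Eq. (S6) over $[-T/2,-\tau]$ or over $[\tau,T/2]$, and use Eq. (S1). On either interval, the exact solution that starts from $\mathcal Je^{-iK_\omega t}\phi$ stays within $C(\tau^{-1/2}+\omega)$ of it. The $L^2$ norm of the emitted signal obeys the same bound. Finite sums of Gaussian packets are dense. Hence, for every $\phi$, and also for $\phi'$, these errors vanish when $\omega\to0$ is followed by $\tau\to\infty$.

On the fixed interval $[-\tau,\tau]$, the propagators of $H_\omega$ and $K_\omega$ converge strongly to those of $H_0$ and $K_0$, as the Dyson series in the bounded interaction shows. The trapped solution therefore reaches $t=-\tau$ close to the free-space scattering solution and follows it until $t=\tau$. It then continues as $\mathcal Je^{-iK_\omega t}\phi'$. Taking $\omega\to0$ and then $\tau\to\infty$ proves Eq. (S5).

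The scattering length does not appear in these estimates. They also hold if $v$ varies with $\omega$ and converges, in the $L^2$ and supremum norms, to a potential that binds no proper subcluster. In that case $S$ is the $S$ matrix of the limiting potential. For three atoms this includes the approach to a resonance from either side.

## Quantization condition

It suffices to show that every sequence $\omega\to0$ has a subsequence along which the stated convergence holds. We may therefore assume that the threshold phases in $Z$ converge.

Drive the empty trap with a pulse $g$ that starts at $t=0$ and is short enough that $\hat g\ne0$ on the closed energy interval considered. By Eq. (S5), the first half period emits $g_0=S_{ff}g$. It leaves the state

$$\mathcal Je^{-iK_\omega T/2}S_{cf}g=\mathcal Je^{iK_\omega T/2}ZS_{cf}g,$$

which has the form needed to apply Eq. (S5) again. By induction, the output during $|t-lT|<T/2$ approaches $g_l(t-lT)$, where

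$$
g_l=S_{fc}(ZS_{cc})^{l-1}ZS_{cf}\,g,\qquad l\ge1 . \tag{S7}
$$

Multiply the output by $e^{i\omega\zeta t}$, with ${\rm Im}\,\zeta>0$. By Eq. (S1), the intervals with $l>l_0$ contribute at most $Ce^{-\pi l_0{\rm Im}\zeta}$ in $L^2$, uniformly in $\omega$. Therefore

$$e^{i\omega\zeta t}g_{\rm out}(t)-\sum_{l\ge0}e^{i\pi l\zeta}g_l(t-lT)\to0\quad\text{in }L^2(dt).$$

We Fourier transform, divide by $\hat g$, and sum the geometric series, using that $Z$ commutes with $K_0$. This gives

$$
\Theta_\omega(E+\omega\zeta)-\Phi\!\left(e^{i\pi(E/\omega+\zeta)}\right)\to0 \tag{S8}
$$

in mean square over $E$, which is Eq. (6).

At fixed $E$, put $D=ZS_{cc}$ and $\phi=u(1-uD)^{-1}ZS_{cf}g$ for a vector $g$ and $0<|u|<1$. Then

$$
S\,(\phi,g)=\left(Z^\dagger\phi/u,\ \Phi(u)g\right). \tag{S9}
$$

Unitarity implies $\|\Phi(u)\|\le1$. Both terms in Eq. (S8) are thus bounded and analytic in $\zeta$. Integrating over $\zeta$ and using the mean-value property shows that the supremum over any compact set of $\zeta$ also tends to zero in mean square. Along a subsequence, Eq. (S8) therefore holds locally uniformly in $\zeta$ for almost every $E$.

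Fix such an $E$ with $\det S_{ff}(E)\neq0$, and take any further subsequence along which $e^{i\pi E/\omega}\to e^{i\vartheta}$. Then

$$
B_\omega(\zeta)\equiv\det\Theta_\omega(E+\omega\zeta)\ \to\ B(\zeta)\equiv\det\Phi\!\left(e^{i\vartheta+i\pi\zeta}\right). \tag{S10}
$$

The function $B$ has period 2, and $B(i\infty)=\det S_{ff}\neq0$. By Hurwitz's theorem, the zeros $\zeta_n=(z_n^*-E)/\omega$ of $B_\omega$ converge to those of $B$ on compact subsets of the upper half-plane.

Applying $S^\dagger$ to Eq. (S9) shows that $\Phi(u)g=0$ with $g\ne0$ implies $D^\dagger\phi=u\phi$ with $\phi\ne0$. Conversely, given such a $\phi$, the equation $(\phi,g)=S^\dagger(Z^\dagger\phi/u,0)$ defines a null vector $g$ of $\Phi(u)$, which is nonzero because $|u|<1$. The operator $D\oplus0$ differs from a unitary one by finite rank. By the Fredholm alternative, $u$ is then an eigenvalue of $D^\dagger$ exactly when $u^*$ is an eigenvalue of $D$. At $z=z_n^*$ we have $u^*=e^{-i\pi z_n/\omega}$, which proves Eq. (7).

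## Sum of the widths in a shell

The number of levels in a shell can grow without bound as $\omega\to0$. Many very narrow levels may then carry a finite part of $\Gamma_{\rm sh}/\omega$, so Eq. (7) alone does not give the sum.

To include them, define the measure $\nu_\omega=\sum_n(\Gamma_n/2\omega)\,\delta_{\zeta_n}$ on the closed upper half-plane. Equation (S3) becomes

$$
-\ln|B_\omega(\zeta)|=\int\mathcal K(\zeta,\xi)\,d\nu_\omega(\xi),\qquad
\mathcal K(\zeta,\xi)=\frac1{{\rm Im}\,\xi}\ln\left|\frac{\zeta-\xi^*}{\zeta-\xi}\right| . \tag{S11}
$$

The kernel extends continuously to real $\xi$, where it equals $2\,{\rm Im}\,\zeta/|\zeta-\xi|^2$. It satisfies $\mathcal K\ge2\,{\rm Im}\,\zeta/|\zeta-\xi^*|^2$, and $|\xi+i|^2\mathcal K\to2\,{\rm Im}\,\zeta$ as $\xi\to\infty$.

Evaluating Eq. (S11) at a point where $B\ne0$ shows that the measures $d\nu_\omega/|\xi+i|^2$ have bounded mass. Every weak limit on the compactified half-plane gives

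$$
-\ln|B(\zeta)|=\int\mathcal K(\zeta,\xi)\,d\nu(\xi)+c_\infty\,{\rm Im}\,\zeta,\qquad c_\infty\ge0 . \tag{S12}
$$

This is the canonical representation of a bounded analytic function by its zeros and a boundary measure, and it is unique [20]. Thus $\nu_\omega\to\nu$ against continuous functions of compact support, and $\nu$ inherits the period 2 of $B$.

Now average Eq. (S12) over one period of ${\rm Re}\,\zeta$, using

$$\int_{-\infty}^\infty\mathcal K\,d\,{\rm Re}\,\zeta=2\pi\min(1,{\rm Im}\,\zeta/{\rm Im}\,\xi).$$

Letting ${\rm Im}\,\zeta\to\infty$ gives $c_\infty=0$ and

$$
\pi\,\nu(\{0\le{\rm Re}\,\xi<2\})=-\ln|\det S_{ff}|=-\frac12\sum_j\ln(1-p_j). \tag{S13}
$$

By periodicity, the left side equals $\pi\int w({\rm Re}\,\xi)\,d\nu$. At finite $\omega$, the corresponding integral is $\int w({\rm Re}\,\xi)\,d\nu_\omega=\Gamma_{\rm sh}/2\omega$.

It remains to control very broad levels. Insert in both integrals a continuous cutoff that equals 1 for $\Gamma_n\le M\omega$ and 0 for $\Gamma_n\ge2M\omega$. The cut-off integrals converge. Their limit does not depend on $\vartheta$, which only translates $\nu$, and it tends to $\int w\,d\nu$ as $M\to\infty$.

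By Eq. (S4), at most ${\rm Tr}\,A^\dagger A/M\omega$ levels are affected by the cutoff. Each contributes to $\Gamma_{\rm sh}(E)$ only over an energy range $C\omega$. The cutoff therefore matters only on a set of energies of length at most $C/M$, uniformly in $\omega$. Taking $\omega\to0$ and then $M\to\infty$ proves Eq. (8).

Finally, bounded convergence in the upper half-plane implies weak convergence of the boundary values. The mean of $\Phi$ over the unit circle is $\Phi(0)$. Hence $\frac12\int w(x)\,\Theta_\omega(E+\omega x)\,dx\to S_{ff}(E)$, which is the shell average used in the main text.

## Zero-range reflection amplitude $r_\omega$

For three bosons with $J=0$, the hyperangular eigenvalues $\alpha^2$ obey [22]

$$
\Lambda(\alpha)\equiv\frac{\alpha\cos(\pi\alpha/2)-(8/\sqrt3)\sin(\pi\alpha/6)}{\sin(\pi\alpha/2)}=\frac{\gamma R}{a},\qquad\gamma=2^{1/2}3^{-1/4}. \tag{S14}
$$

Let $\alpha_0=-is_0$ and $\alpha_{j\ge1}>0$ be the zeros of $\Lambda$. We expand $R^2\Psi$ in the corresponding $a=\infty$ hyperangular functions, which do not depend on $R$, with coefficients $f_j(R)$.

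The parameter $1/a$ enters the energy only through the two-body contact term. For $J=0$ and fixed $R$ this term has rank one, so the hyperangular operator is $\alpha_j^2\delta_{jk}-(\gamma R/a)\sqrt{\rho_j\rho_k}$. Expanding Eq. (S14) to first order in $1/a$ fixes $\rho_j=-2\alpha_j/\Lambda'(\alpha_j)$. The Schrödinger equation is then exactly

$$
\left[-(R\partial_R)^2+\alpha_j^2+\omega^2R^4-2zR^2\right]f_j=\frac{\gamma R}{a}\sqrt{\rho_j}\sum_k\sqrt{\rho_k}\,f_k . \tag{S15}
$$

The homogeneous solutions are Whittaker functions:

$$
m_j=\omega^{-\frac{1+\alpha_j}2}\frac{M_{z/2\omega,\,\alpha_j/2}(\omega R^2)}{R},\qquad
n_j=\omega^{-\frac{1-\alpha_j}2}\frac{\Gamma\!\left(\frac{1+\alpha_j}2-\frac z{2\omega}\right)}{\Gamma(\alpha_j)}\frac{W_{z/2\omega,\,\alpha_j/2}(\omega R^2)}{R}. \tag{S16}
$$

Here $m_j\simeq R^{\alpha_j}$ at small $R$, and $n_j$ decays at large $R$. The Green function with respect to $dR/R$ is $m_j(R_<)n_j(R_>)/2\alpha_j$. In the Efimov channel, $n_0\simeq R^{is_0}+r_\omega^\infty R^{-is_0}$ at small $R$, with

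$$
r_\omega^\infty(z)=\omega^{-is_0}\,\frac{\Gamma(is_0)}{\Gamma(-is_0)}\,\frac{\Gamma\!\left(\frac{1-is_0}2-\frac z{2\omega}\right)}{\Gamma\!\left(\frac{1+is_0}2-\frac z{2\omega}\right)} . \tag{S17}
$$

This is the function that determines the known unitary spectrum [9]. Its limit as $\omega\to0$, followed by $z\to E+i0$, is $r_0=b\,(E/2)^{-is_0}\Gamma(is_0)/\Gamma(-is_0)$. Inserting both into Eq. (9) gives Eq. (10).

At finite $a$, we invert Eq. (S15) with the coefficient of $R^{is_0}$ held equal to 1. The function $\chi=\sum_k(\rho_k/\rho_0)^{1/2}f_k$ then obeys

$$
\chi(R)=n_0(R)+\frac\gamma a\int_0^\infty dR'\sum_j\frac{\rho_j}{2\alpha_j}m_j(R_<)\,n_j(R_>)\,\chi(R'). \tag{S18}
$$

The sum over $j$ has only an integrable logarithmic singularity at $R=R'$. The coefficient of $R^{-is_0}$ in $f_0$ is

$$
r_\omega(z)=r_\omega^\infty(z)+\frac{i\gamma\rho_0}{2s_0a}\int_0^\infty n_0(R)\,\chi(R)\,dR . \tag{S19}
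$$

As a check, set $\chi=n_0$ and let $\omega\to0$. Using $\int_0^\infty K_{is_0}^2(x)\,dx=\pi^2/(4\cosh\pi s_0)$ for the modified Bessel function, we find $\delta r_0/r_0=-\pi\gamma\rho_0\tanh(\pi s_0)/2ka$. This reproduces the known $1/a$ correction to $s_{11}$ [13].

## First-order correction for weak interactions

We use contact two- and three-body interactions, as in Ref. [23], and assume that there is no three-body resonance near threshold. To first order in the loss, $\sum_n\Gamma_ne^{-\beta E_n}$ is proportional to the lossless imaginary-time propagator from $R=0$ back to $R=0$.

Without pair interactions, this propagator is proportional to $x^{3/2}(1-x)^{-3}$, with $x=e^{-2\beta\omega}$. Its expansion gives the factor $(q+1)(q+2)$ in Eq. (11). The prefactor is fixed by the standard ground-state rate $\Gamma_0=L_3(0)\int|\varphi_0|^6d^3r/3$, where $\varphi_0$ is the single-atom ground state [12].

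To first order, the pair interactions $V$ multiply the propagator by $1-\int_0^\beta\langle V\rangle_\tau d\tau$. The average is over Gaussian paths pinned at both ends. With $s=e^{-2\omega\tau}$, their variance at time $\tau$ is $(1-s)(1-x/s)/(1-x)$ times that of the ground state. Therefore

$$
\langle V\rangle_\tau=\delta E_0\left[\frac{1-x}{(1-s)(1-x/s)}\right]^{3/2},\qquad\delta E_0=3\sqrt{\frac2\pi}\,\frac{a}{a_{\rm ho}}\,\omega . \tag{S20}
$$

The power divergences at the end points are independent of $\omega$ and $\beta$ and are absorbed into $L_3(0)$. The substitution $s=1-(1-x)t$ turns the finite part into an Euler integral:

$$
\int_0^\beta\langle V\rangle_\tau d\tau=\frac{\pi\,\delta E_0}{16\,\omega}(1-x)^{3/2}\,{}_2F_1\!\left(\tfrac32,\tfrac32;3;1-x\right)
=\frac{\delta E_0}{\omega}(1-x)^{3/2}\sum_{l\ge0}c_l^2\,(\beta\omega-h_l)\,x^l . \tag{S21}
$$

This vanishes as $\omega\to0$, so the free-space rate has no term linear in $ka$.

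Multiply Eq. (S21) by $x^{3/2}(1-x)^{-3}$ and use $(1-x)^{-3/2}=\sum_lc_lx^l$. In the coefficient of $x^{q+3/2}$, the part proportional to $\beta$ gives

$$\delta E_q=\frac{2\,\delta E_0}{(q+1)(q+2)}\sum_{l=0}^qc_l^2\,c_{q-l}.$$

The remaining part gives the relative change $\kappa_q\,\delta E_q/\omega$ of the shell width, which is Eq. (11).

---

## References

[1] A. Goban *et al.*, Nature **563**, 369 (2018).

[2] L. A. Reynolds *et al.*, Phys. Rev. Lett. **124**, 073401 (2020).

[3] M. Lüscher, Commun. Math. Phys. **105**, 153 (1986).

[4] L. Lellouch and M. Lüscher, Commun. Math. Phys. **219**, 31 (2001).

[5] F. Müller and A. Rusetsky, JHEP **03**, 152 (2021); S. R. Sharpe, arXiv:2601.04147.

[6] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[7] P. Guo and B. Long, arXiv:2101.03901; T. Weiss Attia, I. Horin, and B. Bazak, arXiv:2608.26865; T. Weiss Attia and B. Bazak, arXiv:2612.01775.

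[8] J. Jankowska and Z. Idziaszek, arXiv:1510.02627.

[9] S. Jonsell, H. Heiselberg, and C. J. Pethick, Phys. Rev. Lett. **89**, 250401 (2002); F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[10] J. Portegies and S. Kokkelmans, arXiv:1101.0696.

[11] F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012); F. Werner and X. Leyronas, arXiv:2211.09765.

[12] J.-L. Li, P. S. Julienne, J. Hecker Denschlag, and J. P. D'Incao, arXiv:2511.11906.

[13] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013), and its Supplemental Material.

[14] C. Mahaux and H. A. Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, 1969).

[15] M. J. Seaton, Rep. Prog. Phys. **46**, 167 (1983).

[16] R. Carles, Ann. Inst. H. Poincaré C **20**, 501 (2003), and arXiv:0811.3121; S. Mao and S. Nakamura, arXiv:0810.1577.

[17] P. A. Moldauer, Phys. Rev. **177**, 1841 (1969); M. Simonius, Phys. Lett. B **52**, 279 (1974).

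[18] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008).

[19] M. T. Hansen, H. B. Meyer, and D. Robaina, Phys. Rev. D **96**, 094513 (2017).

[20] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970).

[21] I. M. Sigal and A. Soffer, Ann. Math. **126**, 35 (1987); M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory* (Academic Press, 1979).

[22] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[23] X. Y. Yin, D. Blume, P. R. Johnson, and E. Tiesinga, arXiv:1408.2565.
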